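\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\cok}{\operatorname{cok}\nolimits}
\newcommand{\rk}{\operatorname{rk}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\per}{\operatorname{per}\nolimits}
\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\ten}{\otimes}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}

\begin{document}
\title{Cluster categories and the Fano plane}
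\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hernandez--Leclerc categories of a Dynkin quiver $Q$ have as additive
counterparts the cluster categories of the algebras $kQ\ten kA_\ell$, whose
rigid objects are conjectured to be reachable by mutation. From the Fano plane,
we construct an algebra of dimension $57$ which resembles these algebras but for
which reachability fails. It is $2$-representation-finite and fractionally
Calabi--Yau, and it has no Hochschild cohomology in positive degrees. The
obstruction is a degree function on its cluster category which is positive on the
non zero reachable objects and changes sign under the suspension. The associated
quiver has $15$ vertices, no multiple arrows and a selfinjective cubic potential.
It is of infinite mutation type and admits no reddening sequence. The conjecture
for the algebras $kQ\ten kA_\ell$ themselves is not decided here.
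\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a Dynkin quiver and $k$ the field of complex numbers. Nakajima
\cite{N01} described the finite-dimensional modules over the corresponding quantum
loop algebra in terms of graded quiver varieties. Keller--Scherotzke \cite{KS}
showed that the strata of these varieties, their closures and the fibres over them
can all be read off from the derived category of $Q$. Among their motivations was
the use of these varieties by Nakajima \cite{N11} and Kimura--Qin \cite{KQ} in the
programme of Hernandez--Leclerc \cite{HL}. Its main conjecture concerns a monoidal
category of modules depending on a level $\ell$ and has two halves:
\begin{itemize}
\item[1)] each cluster monomial is the class of a real simple module;
\item[2)] each real simple module is obtained in this way.
\end{itemize}
The first half follows from the work of Qin \cite{Q} and of
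Kang--Kashiwara--Kim--Oh \cite{KKKO}. As far as we know, the second one is open
in general, cf.~\cite{S} for acyclic cluster algebras. Its additive counterpart is
the {\em reachability conjecture}, which goes back to Geiss--Leclerc--Schr\"oer
\cite{GLS06}. In the present setting, it says that each rigid object in Amiot's
cluster category \cite{A} of the algebra $kQ\ten kA_\ell$ is obtained from the
canonical cluster-tilting object by iterated mutation.

At level one, the algebra is hereditary, and this alone implies reachability:
it holds for the path algebra of every acyclic quiver \cite{BMRRT}. One may hope
for an equally general homological reason at higher levels. The algebras
$kQ\ten kA_\ell$ have global dimension at most two, they are fractionally
Calabi--Yau, and their Hochschild cohomology vanishes in positive degrees. The best
behaved ones are moreover $2$-representation-finite \cite{HI2}, which is the
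analogue in dimension two of being the path algebra of a Dynkin quiver. In this
article, we show that all of these properties together do not imply reachability.
More precisely,
\begin{itemize}
\item[-] we associate a quiver with potential with the Fano plane and prove that
its Jacobian algebra is weakly symmetric, with a Cartan matrix of rank one;
\item[-] we construct an additive function $\deg$ on its cluster category such that
\[
\dim\Hom(X,Y)-\dim\Ext^1(X,Y)=2\deg(X)\deg(Y)
\]
whenever $X$ is rigid;
\item[-] we deduce that there is an algebra with all the above properties for which
the suspension of the canonical cluster-tilting object is not reachable;
\item[-] we show that the quiver has no reddening sequence.
\end{itemize}
The precise statements are in section~\ref{s:results}.

Unreachable cluster-tilting objects were first found by Plamondon \cite{P} for the
Markov quiver. Ladkani treated all once-punctured closed surfaces \cite{L1}
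\cite{L2} and studied the quiver $X_7$ from the same point of view \cite{L3}. The
idea of obstructing reachability by a positive grading comes from these works, and
symmetric Jacobian algebras with a Cartan matrix of rank one already occur in
Ladkani's. Their quivers are of finite mutation type. What is new here is the
example itself. We know of no earlier one coming from a $2$-representation-finite
algebra.

Our result falls short of deciding the conjectures of \cite{HL} and \cite{GLS06}.
The quivers occurring there have reddening sequences \cite{GLS11}. So by a theorem
of Muller \cite{M}, our quiver is not a full subquiver of any of their mutations.
Moreover, our potential is not rigid in the sense of \cite{DWZ},
cf.~section~\ref{ss:trace}. The result shows that a proof of the reachability
conjecture has to use more than the homological properties listed above.

\section{Notation and main results}\label{s:results}

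\subsection{Cluster categories and reachability}\label{ss:reach}
We write $D$ for the duality over $k=\mathbb{C}$. Paths are composed from left to
right, and modules are right modules.

Consider a finite quiver without loops or $2$-cycles, together with a potential
\cite{DWZ}. Let $\Gamma$ be its complete Ginzburg dg algebra \cite{KY} and suppose
that the Jacobian algebra $J=H^0(\Gamma)$ is finite-dimensional. For a vertex $x$,
we have the simple module $S_x$, the projective module $P_x=e_xJ$ and the injective
module $I_x=D(Je_x)$. The {\em cluster category} $\cc$ is the quotient of
$\per(\Gamma)$ by the subcategory of dg modules with finite-dimensional total
homology. We denote its suspension by $\Sigma$. By \cite{A} and the appendix of
\cite{KY}, it is a $\Hom$-finite Krull--Schmidt category with bifunctorial
isomorphisms
\begin{equation}\label{eq:CY}
D\Hom(X,Y)=\Hom(Y,\Sigma^2X).
\end{equation}
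An object $X$ is {\em rigid} if $\Ext^1(X,X)=\Hom(X,\Sigma X)$ vanishes. It is
{\em cluster-tilting} if $\add(X)$ consists precisely of the objects $Y$ with
$\Ext^1(X,Y)=0$. Let $T_x$ be the image of $e_x\Gamma$ in $\cc$. Then
$T=\bigoplus T_x$ is cluster-tilting and $\Hom(T_y,T_x)=e_xJe_y$. An object is
{\em reachable} if it lies in $\add(T')$ for some $T'$ obtained from $T$ by
finitely many mutations, cf.~section~\ref{ss:recollections}.

\subsection{The Fano quiver}\label{ss:fano}
The Fano plane is the projective plane over $\mathbb{F}_2$. It has seven points and
seven lines. The {\em Fano quiver} $F$ has as vertices the points $p$, the lines
$l$ and one further vertex $o$. Its arrows are
\[
a_p: o\to p, \qquad b_{pl}: p\to l \quad (p\in l), \qquad c_l: l\to o.
\]
Thus $F$ is the cone over the incidence graph of the plane, the Heawood graph.
Its oriented $3$-cycles are the $21$ {\em triangles} $a_pb_{pl}c_l$. We put
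\[
W=\sum_{p\in l} a_p\,b_{pl}\,c_l .
\]
A potential on $F$ is {\em admissible} if each triangle occurs in it with a non
zero coefficient. We define the vector $d$ by
\[
d_o=3,\qquad d_p=d_l=1 \quad\mbox{for all points $p$ and lines $l$.}
\]

\begin{theorem}[sections~\ref{ss:periodicity}, \ref{ss:admissible}]\label{thm:jacobian}
For each admissible potential on $F$, the Jacobian algebra $J$ is of dimension
$578$. For all vertices $x$ and $y$, we have
\[
P_x\cong I_x \quad\mbox{and}\quad \dim e_xJe_y=2\,d_x\,d_y.
\]
\end{theorem}

\subsection{The degree}
A function $f$ from the objects of $\cc$ to $\mathbb{Q}$ is {\em additive} if
$f(Y_2)=f(Y_1)+f(Y_3)$ for each triangle $Y_1\to Y_2\to Y_3\to\Sigma Y_1$. This
implies $f(\Sigma Y)=-f(Y)$.

\begin{theorem}[sections~\ref{ss:euler}, \ref{ss:admissible}]\label{thm:degree}
Let $\cc$ be the cluster category of an admissible potential on $F$.
\begin{itemize}
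\item[a)] There is a unique additive function $\deg$ on $\cc$ with
$\deg(T_x)=d_x$ for all $x$. It takes integer values.
\item[b)] If $X$ is rigid, then $\Sigma^2X\cong X$ and, for each object $Y$,
\[
\dim\Hom(X,Y)-\dim\Ext^1(X,Y)=2\deg(X)\deg(Y).
\]
\item[c)] Each non zero reachable object has positive degree. In particular, none
of the rigid objects $\Sigma T_x$ is reachable.
\end{itemize}
\end{theorem}

\begin{corollary}[section~\ref{ss:reddening}]\label{cor:reddening}
The quiver $F$ has no reddening sequence. If the initial cluster variable at each
vertex $x$ is given the degree $d_x$, then all cluster variables of the cluster
algebra of $F$ are homogeneous of positive degree.
\end{corollary}

Deleting $o$ from $F$ leaves a connected wild acyclic quiver with $14$ vertices.
So $F$ is of infinite mutation type \cite{BR}.

\subsection{Global dimension two}\label{ss:A}
Let $A$ be the algebra given by the arrows $a_p$ and $b_{pl}$ subject to the seven
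relations $\sum_{p\in l}a_pb_{pl}=0$. It is of dimension $15+28+14=57$. The same
definition makes sense for any finite configuration of points and lines. For the
four vertices and four sides of a quadrangle, it yields $kA_3\ten kA_3$, where the
middle vertex of $A_3$ is a source. This is the algebra attached to the
Hernandez--Leclerc category of type $A_3$ and level $3$.

An algebra of global dimension at most two is {\em $2$-representation-finite} if
its module category contains a cluster-tilting object \cite{HI1}. It is
{\em fractionally Calabi--Yau} if some positive power of the Serre functor of its
bounded derived category is isomorphic to a power of the suspension.

\begin{theorem}[section~\ref{ss:proofA}]\label{thm:main}
The algebra $A$ is of global dimension two, $2$-representation-finite and
fractionally Calabi--Yau, and $\HH^i(A)=0$ for all $i>0$. In its cluster category,
the cluster-tilting object $\Sigma A$ cannot be obtained from $A$ by iterated
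mutation.
\end{theorem}

\section{Homological properties of the Jacobian algebra}\label{s:homological}

\subsection{Notations and recollections}\label{ss:recollections}
In the setting of section~\ref{ss:reach}, we will use the following facts.
\begin{itemize}
\item[(C1)] The projection $\per(\Gamma)\to\cc$ is fully faithful on the cones of
morphisms of $\add(\Gamma)$, by Proposition~2.9 of \cite{A}. In particular, we have
$H^{-1}(\Gamma)=\Hom(\Sigma T,T)$.
\item[(C2)] The functor $\Hom(T,?)$ induces an equivalence
$\cc/(\Sigma T)\to\mod J$, and each object $X$ fits into a triangle
$T^1\to T^0\to X\to\Sigma T^1$ with $T^0$ and $T^1$ in $\add(T)$, cf.~\cite{KR}.
A rigid object $X$ is determined up to isomorphism by its {\em index}
$[T^0]-[T^1]\in K_0(\add T)$, cf.~\cite{DK}.
\item[(C3)] Let $T'=U\oplus X$ be a basic cluster-tilting object, where $X$ is
indecomposable. By Theorem~5.3 of \cite{IY}, there is a unique indecomposable
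$X^*\not\cong X$ such that $U\oplus X^*$ is cluster-tilting. This is the
{\em mutation} of $T'$ at $X$. There are {\em exchange triangles}
\[
X^*\to E\to X\to\Sigma X^* \quad\mbox{and}\quad X\to E'\to X^*\to\Sigma X
\]
given by the minimal $\add(U)$-approximations of $X$. For $T'=T$ and $X=T_x$, the
middle terms are $\bigoplus_{x\to y}T_y$ and $\bigoplus_{y\to x}T_y$, where the
sums are taken over the arrows of the quiver.
\end{itemize}
By (C2), an additive function on $\cc$ is determined by its values on the $T_x$.

\subsection{The projective module at a point}\label{ss:point}
Let $J$ be the quotient of the path algebra $kF$ by the cyclic derivatives of $W$.
These are
\begin{equation}\label{eq:relations}
c_la_p \quad (p\in l), \qquad \sum_{p\in l}a_pb_{pl}, \qquad \sum_{l\ni p}b_{pl}c_l.
\end{equation}
The algebra $J$ is graded by the length of paths.

\begin{proposition}\label{prop:point}
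For each point $p$, the module $e_pJ$ has dimension vector $2d$ and vanishes in
degrees greater than $9$. Its socle is its component of degree $9$, which is
isomorphic to $S_p$.
\end{proposition}

\begin{proof}
Let $M_n(y)$ be the component of degree $n$ of $e_pJe_y$. It can be non zero only if
$y$ is a point, a line or $o$, according as $n$ is congruent to $0$, $1$ or $2$
modulo $3$. Since the relations (\ref{eq:relations}) are quadratic, we have, for
$n\geq 1$, each point $q$ and each line $m$,
\begin{align*}
M_{n+1}(q)&=\cok\Big(\bigoplus_{m\ni q}M_{n-1}(m)\to M_n(o)\Big),\\
M_{n+1}(m)&=\cok\Big(M_{n-1}(o)\to\bigoplus_{q\in m}M_n(q)\Big),\\
M_{n+1}(o)&=\cok\Big(\bigoplus_q M_{n-1}(q)\to\bigoplus_m M_n(m)\Big).
\end{align*}
Here the maps, and the projections onto their cokernels, are given by right
multiplication with the arrows.

We label the plane as seen from $p$. The four lines not containing $p$ are called
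$1$, $2$, $3$, $4$. Each point other than $p$ lies on exactly two of them, and we
write $ij$ for the intersection of $i$ and $j$. The three lines through $p$ are the
sets $\pi=\{p,ij,rs\}$, where $\{i,j,r,s\}=\{1,2,3,4\}$. We will find the following
components.
\[
\begin{array}{c|cccccccccc}
n & 0&1&2&3&4&5&6&7&8&9\\ \hline
\mbox{support} & p & \pi & o & ij & i,\pi & o & ij & i & o & p\\
\mbox{total dimension} & 1&3&2&6&7&3&6&4&1&1
\end{array}
\]

{\em First step: degrees at most $4$.} We have $M_0(p)=k$ and $M_1(\pi)=k$ for each
of the three lines $\pi$. The space $U=M_2(o)$ is generated by three vectors $u_\pi$
whose only relation is $\sum u_\pi=0$. Therefore $M_3(p)=0$, and
$M_3(ij)=U/ku_\pi$ for the line $\pi$ containing $ij$. Choose non zero linear forms
$\phi_\pi$ on $U$ with $\phi_\pi(u_\pi)=0$. They are pairwise independent, so we
can scale them to have sum zero. We use $\phi_\pi$ to identify both $M_3(ij)$ and
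$M_3(rs)$ with $k$, where $\pi=\{p,ij,rs\}$.

The three points of the line $i$ lie on the three different lines $\pi$. So the
image of $U$ in $\bigoplus_{j\neq i}M_3(ij)=k^3$ is the plane of vectors with sum
zero. Hence $M_4(i)=k$, and each map $M_3(ij)\to M_4(i)$ is the identity. The image
of $U$ in $M_3(ij)\oplus M_3(rs)$ is the diagonal. Hence $M_4(\pi)=k$, and the maps
to it from $M_3(ij)$ and $M_3(rs)$ are $1$ and $-1$.

{\em Second step: degrees $5$ and $6$.} The space $V=M_5(o)$ is generated by the
images $v_i$ and $v_\pi$ of $1\in M_4(i)$ and $1\in M_4(\pi)$. Its relations are
\[
v_i+v_j+v_\pi=0 \quad\mbox{and}\quad v_r+v_s-v_\pi=0,
\]
one pair for each $\pi=\{p,ij,rs\}$. Thus $V$ is generated by $v_1,\ldots,v_4$ with
the single relation $v_1+v_2+v_3+v_4=0$. The space $M_6(ij)=V/(kv_i+kv_j)$ is
one-dimensional. The space $M_6(p)$ is the quotient of $V$ by the three vectors
$v_\pi$. It vanishes because
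\[
(v_1+v_2)+(v_1+v_3)+(v_1+v_4)=2v_1 .
\]

{\em Third step: degrees at least $7$.} Consider the boundary of a tetrahedron with
vertices $1$, $2$, $3$, $4$. By evaluating on the $v_i$, we identify $DV$ with the
space of its $0$-chains with sum zero. The line $DM_6(ij)\subset DV$ is spanned by
the boundary of the edge joining $r$ and $s$. So $\bigoplus DM_6(ij)$ is the space
of $1$-chains, and its map to $DV$ is the boundary map.

Consequently, $DM_7(m)$ is the space of $1$-cycles supported on the edges
associated with the points of $m$. For $m=\pi$, these are two disjoint edges, so
$M_7(\pi)=0$. For $m=i$, they are the three sides of the face opposite to the
vertex $i$. So $DM_7(i)$ is spanned by the boundary of that face. In the same way,
$DM_8(o)$ is the space of $2$-cycles. It is spanned by the fundamental cycle, in
which all four faces occur. Hence $M_8(o)$ is one-dimensional and each map
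$M_7(i)\to M_8(o)$ is bijective. It follows that $M_9(ij)=0$ and that
$M_8(o)\to M_9(p)$ is bijective. Finally, the surjectivity of this map shows that
the component of degree $10$ vanishes, and with it all higher ones.

{\em Fourth step: conclusion.} Adding up, we find the dimension $2+3+1=6$ at $o$
and the dimension $2$ at every other vertex. The socle is the sum of its
intersections with the spaces $M_n(y)$. By the first three steps, each of the maps
\begin{gather*}
M_0(p)\to M_1(\pi),\quad M_1(\pi)\to U,\quad U\to\textstyle\bigoplus M_3(ij),
\quad M_3(ij)\to M_4(i),\\
M_4(i)\to V,\quad M_4(\pi)\to V,\quad V\to\textstyle\bigoplus M_6(ij),\\
M_6(ij)\to M_7(i),\quad M_7(i)\to M_8(o),\quad M_8(o)\to M_9(p)
\end{gather*}
is injective. So the socle is $M_9(p)$.
\end{proof}

Each path of length $12$ contains a subpath of length $10$ starting at a point.
Thus $J$ is finite-dimensional and coincides with the complete Jacobian algebra
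of $(F,W)$.

\subsection{Injectivity}
The vector $d$ is balanced: at each vertex $y$, we have
\begin{equation}\label{eq:balanced}
\sum_{y\to z}d_z=\sum_{z\to y}d_z .
\end{equation}
Indeed, both sums equal $7$ if $y=o$ and $3$ otherwise.

\begin{lemma}\label{lemma:injective}
Consider any potential on $F$ with finite-dimensional Jacobian algebra. If $P_x$
has dimension vector $2d$ and socle $S_x$, then $P_x\cong I_x$.
\end{lemma}

\begin{proof}
For a module $M$ and a vertex $y$, we have a complex
\[
0\to Me_y\to\bigoplus_{y\to z}Me_z\to\bigoplus_{z\to y}Me_z\to Me_y\to 0 .
\]
Its outer maps are given by the arrows and its middle map by the second derivatives
of the potential. The first three terms are obtained by applying $\Hom(?,M)$ to the
beginning of a projective resolution of $S_y$. The last three are obtained by
tensoring $M$ with the beginning of a projective resolution of the simple left
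module $DS_y$, cf.~section~3 of \cite{BIRS}. So the four homology groups are
\[
\Hom(S_y,M),\quad \Ext^1(S_y,M),\quad \Tor_1(M,DS_y),\quad M\ten_J DS_y .
\]
Let $M=P_x$. By (\ref{eq:balanced}), the Euler characteristic of the complex is
zero. The first and the last homology group both have dimension $\delta_{xy}$, and
the third one vanishes. Hence $\Ext^1(S_y,P_x)=0$ for all $y$. So $P_x$ is
injective with socle $S_x$.
\end{proof}

\begin{corollary}\label{cor:P}
The potential $W$ has the following property.
\begin{itemize}
\item[(P)] The Jacobian algebra is finite-dimensional and, for each vertex
$x\neq o$, the module $P_x$ has dimension vector $2d$ and socle $S_x$.
\end{itemize}
\end{corollary}

\begin{proof}
For the points, this is Proposition~\ref{prop:point}. By
Lemma~\ref{lemma:injective}, it follows that the left module $Je_p$ is isomorphic
to $D(e_pJ)$. So it has dimension vector $2d$ and a simple socle supported at $p$.
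The standard bilinear form on $\mathbb{F}_2^3$ defines a polarity $\perp$ of the
plane. The assignment
\[
a_p\mapsto c_{p^\perp},\qquad b_{pl}\mapsto b_{l^\perp p^\perp},\qquad
c_l\mapsto a_{l^\perp}
\]
extends to an anti-automorphism of $kF$ which preserves $W$. The induced
anti-automorphism of $J$ takes $Je_p$ onto $e_{p^\perp}J$. This proves the claim for
the lines.
\end{proof}

\section{The degree function}\label{s:degree}

\subsection{Periodic objects}
For objects $X$ and $Y$ of a cluster category, we put
\[
\chi(X,Y)=\dim\Hom(X,Y)-\dim\Hom(X,\Sigma Y).
\]

\begin{lemma}\label{lemma:additive}
If $\Sigma^2X\cong X$, the function $\chi(X,?)$ is additive.
\end{lemma}

\begin{proof}
A triangle $Y_1\to Y_2\to Y_3\to\Sigma Y_1$ yields an exact sequence
\[
(X,\Sigma^{-1}Y_3)\xrightarrow{f}(X,Y_1)\to(X,Y_2)\to\cdots\to
(X,\Sigma Y_3)\xrightarrow{g}(X,\Sigma^2Y_1),
\]
where we have omitted the symbol $\Hom$. Therefore
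\[
\chi(X,Y_1)-\chi(X,Y_2)+\chi(X,Y_3)=\rk(f)-\rk(g).
\]
The two ranks agree, since the functors $\Hom(X,\Sigma^2?)$ and $\Hom(X,?)$ are
isomorphic.
\end{proof}

In sections~\ref{ss:periodicity} and \ref{ss:euler}, we prove
Theorems~\ref{thm:jacobian} and \ref{thm:degree} for every potential on $F$ with
property (P). In section~\ref{ss:admissible}, we show that all admissible
potentials have this property.

\subsection{Periodicity of $T$}\label{ss:periodicity}
Let $x\neq o$. By (\ref{eq:CY}) and Lemma~\ref{lemma:injective}, we have
\[
\Hom(T,\Sigma^2T_x)=D\Hom(T_x,T)=I_x\cong P_x=\Hom(T,T_x).
\]
The objects $\Sigma^2T_x$ and $T_x$ are indecomposable and this module is non zero.
So they are isomorphic, by (C2).

Fix a point $p$ and define
\[
\deg(Y)=\tfrac12\,\chi(T_p,Y).
\]
This function is additive by Lemma~\ref{lemma:additive}. We have
$\deg(T_y)=\frac12\dim e_yJe_p=d_y$, because $I_p$ has dimension vector $2d$.
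Together with (C2), this proves part a) of Theorem~\ref{thm:degree}.

It remains to treat the vertex $o$. The object $\Sigma^2T$ is cluster-tilting and
has all the $T_x$, $x\neq o$, as summands. By (C3), the object $\Sigma^2T_o$ is
isomorphic to $T_o$ or to $T_o^*$. Now $\deg(\Sigma^2T_o)=\deg(T_o)=3$, whereas the
exchange triangles give $\deg(T_o^*)=7-3=4$. Hence $\Sigma^2T_o\cong T_o$, and so
$I_o\cong P_o$.

We have shown that $P_x\cong I_x$ for all $x$. In particular,
$\dim e_xJe_y=\dim e_yJe_x$. By (P), this number equals $2d_xd_y$ unless $x=y=o$.
The two exchange triangles of $T_p$ have the middle terms $T_o$ and
$\bigoplus_{l\ni p}T_l$. The additive function $\chi(T_o,?)$ takes the same value
on both, so that
\[
\dim e_oJe_o=\sum_{l\ni p}\dim e_lJe_o=18=2d_o^2 .
\]
Since $\sum d_x=17$, we obtain $\dim J=2\cdot 17^2=578$. This proves
Theorem~\ref{thm:jacobian}.

\subsection{The Euler form on rigid objects}\label{ss:euler}
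The additive functions $\chi(T_x,?)$ and $2d_x\deg$ agree on all the $T_y$. So they
are equal.

Let $X$ be rigid and choose a triangle $T^1\to T^0\to X\to\Sigma T^1$ as in (C2).
Since $\Sigma^2T^i\cong T^i$, the rigid objects $X$ and $\Sigma^2X$ have the same
index. Hence they are isomorphic, and $\chi(X,?)$ is additive. Using (\ref{eq:CY}),
we find
\begin{align*}
\chi(X,T_y)&=\dim\Hom(T_y,\Sigma^2X)-\dim\Hom(T_y,\Sigma X)\\
&=\chi(T_y,X)=2d_y\deg(X).
\end{align*}
Therefore $\chi(X,Y)=2\deg(X)\deg(Y)$ for all $Y$. This is part b) of
Theorem~\ref{thm:degree}.

Now let $X$ and $Y$ be non zero summands of one rigid object. By b), we have
\[
2\deg(X)^2=\dim\End(X)>0 \quad\mbox{and}\quad
2\deg(X)\deg(Y)=\dim\Hom(X,Y)\geq 0 .
\]
So the degrees of the indecomposable summands of a cluster-tilting object are non
zero and all have the same sign. A mutation leaves $14$ of the $15$ summands
unchanged and thus preserves this sign. It is positive for $T$, while
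$\deg(\Sigma T_x)=-d_x$. This proves part c).

\subsection{Admissible potentials}\label{ss:admissible}
Let $W'$ be admissible. After rescaling the arrows $b_{pl}$, we may assume that
$W'-W$ is a possibly infinite linear combination of cycles of length greater than
$3$. The Ginzburg algebras $\Gamma$ of $W$ and $\Gamma'$ of $W'$ have the same
underlying graded algebra. It is topologically generated by the arrows in degree
$0$, their duals in degree $-1$ and one loop in degree $-2$ at each vertex. We give
these generators the {\em weights} $1$, $2$ and $3$ respectively. Then the
differential $\partial$ of $\Gamma$ preserves the weight, and the differential
$\partial'$ of $\Gamma'$ differs from it by terms which increase the weight.

By Corollary~\ref{cor:P}, section~\ref{ss:periodicity} applies to $W$. Thus
$\Sigma T\cong\Sigma^{-1}T$ in its cluster category, and (C1) yields
\[
H^{-1}(\Gamma)=\Hom(\Sigma T,T)\cong\Hom(T,\Sigma T)=0 .
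\]

Consider a non zero element $r=\partial'(z)$, where $z$ is of degree $-1$. Let $N$
be the lowest weight occurring in $r$, and let $z_n$ be the component of lowest
weight $n\leq N$ of $z$. If $n<N$, then $\partial(z_n)=0$. So $z_n=\partial(y)$ for
some $y$ of weight $n$. Replacing $z$ with $z-\partial'(y)$ leaves $r$ unchanged
and increases $n$. After finitely many steps we have $n=N$, and the lowest term of
$r$ is $\partial(z_N)$.

This shows that the lowest terms of the elements of the Jacobian ideal of $W'$ span
precisely the Jacobian ideal of $W$. Hence, if $J'$ is the Jacobian algebra of $W'$,
the graded algebra associated with its filtration by path length is $J$. In
particular, $J'$ is finite-dimensional and $e_xJ'$ has the same dimension vector as
$e_xJ$. The lowest term of an element of the socle of $e_xJ'$ lies in the socle of
$e_xJ$. So for $x\neq o$, the socle of $e_xJ'$ is $S_x$. Thus $W'$ has property (P),
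and the proofs of Theorems~\ref{thm:jacobian} and \ref{thm:degree} are complete.

\subsection{Reddening sequences}\label{ss:reddening}
We prove Corollary~\ref{cor:reddening}. By Corollary~7.4 of \cite{DWZ}, the quiver
$F$ carries a non degenerate potential. Such a potential is admissible: if the
triangle $a_pb_{pl}c_l$ were missing, the mutation at $p$ would produce a $2$-cycle
between $o$ and $l$ which survives the reduction. So Theorem~\ref{thm:degree}
applies to its cluster category.

Since the potential is non degenerate, the iterated mutations of $T$ have as their
quivers the iterated mutations of $F$, cf.~\cite{BIRS} \cite{KY}. The middle terms
of the exchange triangles therefore correspond to the two monomials in the exchange
relations. By induction on the number of mutations, each cluster variable is
homogeneous and has the same degree as the corresponding reachable object. This
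degree is positive. Finally, a reddening sequence would yield a sequence of
mutations from $T$ to $\Sigma T$, cf.~section~8 of \cite{BDP}. This is excluded by
part c) of Theorem~\ref{thm:degree}.

\section{The algebra of global dimension two}\label{s:A}

\subsection{Link to the derived category}\label{ss:proofA}
We prove Theorem~\ref{thm:main}. The quiver of $A$ has no path of length three and
$A$ is not hereditary. So its global dimension is two. The quiver with potential
associated with $A$ is obtained by adding one reverse arrow for each relation, and
it equals $(F,W)$. By Theorem~6.12 of \cite{K}, the cluster category of $A$ is
equivalent to that of $(F,W)$, and $A$ corresponds to $T$. That theorem uses the
Ginzburg algebra without completion. This makes no difference here: we computed $J$
without completion, and sections~\ref{ss:periodicity} and \ref{ss:euler} apply
verbatim in that setting. The last assertion of the theorem thus follows from
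Theorem~\ref{thm:degree}.

Each term of $W$ contains exactly one of the arrows $c_l$. So these arrows form a
cut, whose truncated Jacobian algebra is $A$. Theorem~3.11 of \cite{HI1} states
that the truncated Jacobian algebras of a quiver with potential whose Jacobian
algebra is finite-dimensional and selfinjective are $2$-representation-finite. It
applies by Theorem~\ref{thm:jacobian}.

The minimal bimodule resolution of $A$, cf.~\cite{H}, shows that $\HH^*(A)$ is the
cohomology of a complex
\[
\bigoplus_x e_xAe_x\to\bigoplus_{x\to y}e_xAe_y\to\bigoplus_l e_oAe_l ,
\]
whose terms have the dimensions $15$, $28$ and $14$. The second map sends the
element $b_{pl}$ to $a_pb_{pl}$. These elements span the last term, so
$\HH^2(A)=0$. We have $\HH^0(A)=k$ because the quiver of $A$ is connected and
acyclic. Since $15-28+14=1$, it follows that $\HH^1(A)=0$.

By Theorem~1.1 of \cite{HI2}, a connected $2$-representation-finite algebra is
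twisted fractionally Calabi--Yau. This means that a positive power of the Serre
functor is the composition of a power of the suspension with the twist by an
automorphism. The group of outer automorphisms of $A$ is an algebraic group with
Lie algebra $\HH^1(A)=0$. So it is finite, and the twist disappears when we pass to
a further power. This completes the proof.

\subsection{A trace on the Jacobian algebra}\label{ss:trace}
We finally check that the Jacobian algebra $J$ of $W$ is symmetric. As a
consequence, $W$ is not rigid in the sense of \cite{DWZ}, although $\HH^2(A)$
vanishes.

We may work over $\mathbb{Q}$. For a point $p$ and any vertex $y$, the non zero
spaces $e_pJe_y$ and $e_yJe_p$ are paired perfectly into the socle of $P_p$ and also
into that of $P_y$. So all socles lie in degree $9$, and we can choose a Frobenius
form supported in this degree. Its Nakayama automorphism $\nu$ fixes the
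idempotents $e_x$ and multiplies each arrow by a rational number. Since $\nu$
preserves the relations (\ref{eq:relations}) and the Heawood graph is connected, the
product $c$ of these numbers along a triangle does not depend on the triangle. Since
$\nu$ fixes the socle, we have $c^3=1$ and so $c=1$. As $F$ is a cone, it follows
that $\nu$ is the conjugation by a linear combination of the $e_x$. Hence $J$ is
symmetric. Its symmetrizing form is a trace which does not vanish on some cycle of
length $9$. This cycle is not cyclically equivalent to any element of the Jacobian
ideal.

\end{document}
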